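# Exact shape, speed and height laws in a discrete statistical mechanics model of aeolian ripples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic lattice models of wind-blown sand produce asymmetric ripples that travel, merge and stop growing, but the evidence for this behavior is numerical. We prove it for the Metropolis model of Bagnoli, Fanelli and Sguanci, for every upwind shift $S>0$ and all temperatures, as the number $M$ of grains tends to infinity. Let $\beta$ be the inverse deposition temperature and $p=\log M/(4\beta S)$. A compact patch of sand on bare ground, even a flat one, organizes into right-triangular ripples of slope $p$ that travel at speed $1/p$. Overlapping ripples merge within an explicit time. The height is eventually at most $(1+o(1))\sqrt{2pM}$, and this value is attained. In particular, the model has no size-independent stoss angle and does not obey Bagnold's inverse-height law.

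## I. Introduction and general background

Wind blowing over sand lifts grains from exposed places and drops them in sheltered ones. The resulting ripples have been studied since Bagnold [1]. They have a long upwind (stoss) side and a short downwind (lee) side, small ones overtake large ones, and their growth eventually stops. These features lie beyond linear stability analysis.

Continuum models reproduce asymmetry, merging and coarsening [2–4]. For dunes they give speeds inversely proportional to size [5,6], and collisions whose outcome depends on the size ratio [7]. Grain-scale simulations and the theories built on them now account for the emergence of ripples in considerable detail [8,9]. The fully developed regime is treated in these works numerically or by formal approximation. Rigorous results on travelling waves exist for some deterministic equations [10,11].

Stochastic toy models were proposed by Werner and Gillespie [12] and by Nishimori and Ouchi [13]. Caps and Vandewalle [14] obtained asymmetry and saturation by adding avalanches at a prescribed angle. Bagnoli, Fanelli and Sguanci (BFS) [15] dispensed with that angle. They let erosion and deposition follow Metropolis rules, and their simulations show asymmetric ripples, a selected slope, a speed decreasing with size, merging and saturation. They gave no derivation of these effects.

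Limit theorems are known for stochastic sandpiles that grow by toppling [16,17]. We know of no proof that a stochastic erosion–deposition model of wind-blown sand forms travelling ripples of a definite shape.

Here we give such a proof for the BFS model, with no mean-field approximation and no small model parameter. We obtain the slope, speed and maximal height with their exact leading constants, together with a bound on the merging time. The argument rests on two opposite estimates. The upwind edge of a patch must advance at speed at least $1/p$. Conversely, $n$ airborne grains can only be carried over a ramp of height about $pn$, so the sand cannot move faster than $1/p$. Only triangular ripples satisfy both constraints.

Section II defines the model and Section III derives the basic estimates. Section IV states and proves the three theorems. Section V discusses their scope.

## II. The model

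The wind blows towards increasing $x\in\mathbb Z$. Site $x$ holds $h_x\ge0$ resting grains and $n_x\ge0$ airborne grains. There are $M$ grains in all. The local mean height is
$$(Kh)_x=\sum_{|j|\le r}K_jh_{x+j},\qquad \sum_j jK_j=-S<0,$$
where $K$ is a probability distribution whose support generates $\mathbb Z$. The BFS choice is the uniform distribution on a window of width $R$ shifted by $S$.

With $u=h_x-(Kh)_x$, the Metropolis probabilities for the energy $u^2$ are
$$P_{\rm dep}=\min\{1,e^{-\beta(1+2u)}\},\qquad P_{\rm er}=\min\{1,e^{-\beta_e(1-2u)}\},\tag{1}$$
where $0<\beta,\beta_e<\infty$. Our $\beta$ is the $\beta_d$ of Ref. [15].

The means $(Kh)_x$ are computed at the start of each time step and held fixed during it. Then, at all sites simultaneously:

1. Each airborne grain in turn lands with probability $P_{\rm dep}$, evaluated at the current $h_x$.
2. If $h_x\ge1$, one grain is lifted with probability $P_{\rm er}$, evaluated at the current $h_x$.
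3. All airborne grains move one site downwind.

Ref. [15] does not spell out the transport step, the floor at $h=0$, or whether $P_{\rm dep}$ is updated between landings. Our results are for the conventions above. The air is initially empty unless stated otherwise.

We keep $K,\beta,\beta_e$ fixed, let $M\to\infty$, and set
$$p=\frac{\log M}{4\beta S},\qquad L=\sqrt{2M/p},\qquad H=pL=\sqrt{\frac{M\log M}{2\beta S}}.\tag{2}$$
A right triangle of slope $p$ and area $M$ has base $L$ and height $H$. We also write
$$\theta(n)=\frac{\log\max(n,1)}{2\beta},\qquad \delta=(\log M)^{2/3}.$$
Thus $\theta(n)\sim pS$ whenever $n=M^{1/2+o(1)}$, and $\delta=o(p)$. Constants $C$ do not depend on $M$. The abbreviation w.h.p. means with probability tending to one.

## III. Analytical implementation

At most one grain is lifted per site and step, so conservation of mass reads
$$\Delta_x(t):=h_x(t+1)-h_x(t)+1\ge0,\qquad n_{x+1}(t+1)=n_x(t)+1-\Delta_x(t).\tag{3}$$
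We call the air moving along a line $x-t=\text{const}$ a *packet*, and $n_x(t)$ its *load*. Equation (3) has three consequences.

- **(F1)** $h_x(t)+t$ is nondecreasing in $t$.
- **(F2)** A load grows by at most one per step. If the air starts empty, $n_x(t)\le t$.
- **(F3)** The sum of $\Delta$ over $k$ consecutive steps of a packet is at most $k$ plus its load before those steps.

The first lemma says that a packet of load $n$ fills a site up to $u\approx\theta(n)$.

**Lemma 1.** (a) For each $\kappa\ge1$ there are variables $\xi_x(t)\ge0$ such that
$$h_x(t+1)\le\max\{h_x(t),\,(Kh(t))_x+\theta(n_x(t))+\kappa+1\}-1+\xi_x(t).\tag{4}$$
Conditionally on the past, $\mathbb E\,e^{\gamma\xi_x(t)}\le\exp(e^{\gamma-2\beta\kappa})$ for all $\gamma>0$.

(b) Fix an integer $\nu\le M^{1/2}$ with $\nu=M^{1/2-o(1)}$. Call the step $(x,t)$ *loaded* if $n_{x+1}(t+1)\ge\nu$. From any initial state, w.h.p. every loaded step with $t\le M^2$ satisfies
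$$h_x(t+1)\ge (Kh(t))_x+\theta(\nu)-\delta.$$

*Proof.* (a) Let $\xi$ count the grains that land while $u>\theta(n)+\kappa$. Each of the $n$ grains does so with conditional probability at most $e^{-2\beta\kappa}/n$, which gives the moment bound. The other landings cannot raise $u$ above $\theta(n)+\kappa+1$. If $u>\theta(n)+\kappa$ after deposition, erosion is certain and (4) follows. Otherwise (4) holds even without erosion.

(b) If a loaded step violates the bound, at least $\nu-1$ grains fail to land at values $-\frac12<u<\theta(\nu)-\delta+1$. This range contains at most $\theta(\nu)$ possible heights. At each of them the landing probability is at least $e^{2\beta\delta-3\beta}/\nu$. At one of them there must be $(\nu-1)/\theta(\nu)$ consecutive failures. The probability is therefore at most
$$\theta(\nu)\exp\!\big(-e^{2\beta\delta-3\beta}/(2\theta(\nu))\big),$$
which is smaller than every power of $1/M$. Only $O(M^3)$ steps have an airborne grain, so a union bound applies. ∎

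Given $\nu$, put $q=(\theta(\nu)-\delta-r)/S$, so that $q\le p$ and $q\sim p$. A *stretch* $I=[a,b]$ is a sequence of $\ell=b-a+1\ge\nu$ consecutive loaded steps $(x,t_x)$ of one packet. We write
$$\hat h_x=h_x(t_x),\qquad E(I)=\sum_{j=0}^r\big(\ell+n_{a+j}(t_a)\big).$$
The next lemma shows that the bed under a stretch is at least as high as a ramp of slope $q$.

**Lemma 2.** There is a constant $\lambda>0$ such that, on the event of Lemma 1(b), every stretch satisfies the following. If $0\le\mu\le\min_{a\le x<a+r}\hat h_x$, then for all $y\in I$
$$\hat h_y\ge\mu+q(y-a)-CE(I)-C(\mu+q\ell)e^{-\lambda(b-y)}.\tag{5}$$
In particular,
$$\sum_{y\in I}\big(q(y-a)-\hat h_y\big)_+\le C\ell E(I).\tag{6}$$

*Proof.* For $a+r\le x\le b$ let $D_x=\sum_{j=0}^r\Delta_x(t_x-j)$. By (F3), $\sum_xD_x\le E(I)$.

Take $y\in[a+r,b-r]$. Then $\hat h_y\ge h_y(t_y+1)-D_y$. Moreover $h_{y+j}(t_y)\ge\hat h_{y+j}-r$ for $-r\le j\le0$, and $h_{y+j}(t_y)\ge\hat h_{y+j}-D_{y+j}$ for $0<j\le r$. Lemma 1(b) gives
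$$\hat h_y\ge(K\hat h)_y+qS-d_y,\qquad d_y=D_y+\sum_{j>0}K_jD_{y+j},$$
with $\sum_yd_y\le2E(I)$.

Run a random walk $X$ with step law $K$ from $y$ until the time $\sigma$ at which it leaves $[a+r,b-r]$. The walk is transient, so its expected number of visits to any site is at most $C$. Wald's identity gives $S\,\mathbb E\sigma=y-\mathbb EX_\sigma$. Summing the last inequality along the walk,
$$\hat h_y\ge\mathbb E\big[\hat h_{X_\sigma}+q(y-X_\sigma)\big]-CE(I).$$
The bracket is at least $\mu+q(y-a-r)$ for an exit on the left, and at least $-q\ell$ for an exit on the right.

Choose $\lambda>0$ with $\sum_jK_je^{\lambda j}\le1$, which is possible since $S>0$. Then $e^{\lambda X}$ is a supermartingale, so an exit on the right has probability at most $e^{-\lambda(b-r-y)}$. As $q\le\ell\le E(I)$, this proves (5).

For the remaining $2r$ sites, (5) is immediate once $C$ is large. Summing (5) with $\mu=0$ gives (6). ∎

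**Lemma 3.** On $\mathbb Z$, or on a ring of at least $L$ sites, w.h.p. all loads are below $5L$ for $0\le t\le M^2$. If the air does not start empty, the same holds for $M\le t\le M^2$.

*Proof.* Regard a ring as a periodic line and take $\nu=\lfloor L\rfloor$. Suppose a packet has load $n\ge5L$ at time $t$. By (F2), its last $\ell=\lfloor n/2\rfloor$ steps form a stretch.

If all loads at time $t-\ell$ were at most $2n$, then $E(I)\le C\ell$. By (6) and (F1), the sites of $I$ would hold at least $(1-o(1))p\ell^2/2=(1-o(1))M(\ell/L)^2$ grains at time $t$. They can hold at most $M(1+\ell/L)$, a contradiction since $\ell\ge2L$.

Hence some load exceeds $2n$ at time $t-\ell$. Repeating the argument produces a load above $M$ within the preceding $M$ steps, which is impossible. If the air starts empty, (F2) keeps all these times nonnegative. ∎

The last estimate concerns the upwind edge. The rule removes the last grains of a site slowly when its neighbors are tall, so we must also control the heights near the edge.

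**Lemma 4.** Let $T=M^{1/2+o(1)}$ and fix $A>0$. Suppose the initial bed is confined to $1\le x\le AT/p$, where it satisfies $h_x(0)\le px+o(T)$. Then w.h.p., uniformly in $t\le T$, the sites $x\le(t-o(T))/p$ hold no grains, and
$$h_x(t)\le(px-t)_++o(T)\qquad\text{for }x\le AT/p.$$

*Proof.* Fix $\eta\in(0,\frac12)$. Choose a constant $\kappa\ge1$ with
$$\exp(e^{\beta-2\beta\kappa})(1+e^{\beta-\beta\kappa})\le e^{\beta\eta/2}.$$

*A barrier.* Define $B$ on $[-r,\infty)$ by $B(-r)=0$ and
$$SB'(s)=\theta(\min\{2s+2r+1,T\})+2\kappa+\frac{r^2}{2\beta S}.$$
Its largest slope is $p_+\sim p$, and $B(s)\sim ps$ uniformly for $s\ge\eta T/p$. On bounded intervals $B$ is bounded independently of $M$. Since $0\le B''\le1/(\beta S)$, Taylor's formula gives
$$B(s)-\sum_jK_jB(s+j)\ge\theta(\min\{2s+1,T\})+2\kappa\qquad(s>0).\tag{7}$$

*A marker.* Let $c=(1-\eta)/p_+$ and $z(0)=-\eta T/p$. Set $z(t+1)=z(t)+c$ if the sites $x\le z(t)+c$ hold no grains at time $t$. Otherwise the marker *waits*, and $z(t+1)=z(t)$.

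The sites $x\le z(t)$ are always empty. Since $c\le\frac12$, (F2) gives
$$n_x(t)\le\min\{2(x-z(t))+1,\,T\}\qquad(x>z(t)).\tag{8}$$

*The bed stays near or below the barrier.* We use an exponential drift argument of the standard kind [18]. Put
$$Z_x(t)=e^{\beta[h_x(t)-B(x-z(t))]},\qquad \Phi(t)=\sum_{x>z(t)}Z_x(t).$$
In one step the barrier drops by at most $1-\eta$ at each site. From (4), (7), (8) and Jensen's inequality, conditionally on the past,
$$\mathbb E\,Z_x(t+1)\le\exp(e^{\beta-2\beta\kappa})\,e^{-\beta\eta}\big[Z_x(t)+e^{\beta-\beta\kappa}(KZ(t))_x\big].$$
The $r$ sites in $(z-r,z]$ have $Z_x\le1$. Summing over $x$ therefore gives $\mathbb E\Phi(t+1)\le e^{-\beta\eta/2}(\mathbb E\Phi(t)+r)$.

Initially the barrier exceeds the bed by at least $\eta T/2$ on every occupied site. The empty sites contribute $O(1)$ to $\Phi(0)$, because $B'\ge2/S$. Hence
$$\mathbb E\Phi(t)\le C_\eta\qquad(t\le T).\tag{9}$$

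*The marker seldom waits.* Suppose it waits for the site $x_0\in(z,z+c]$ at a time when $\Phi\le\Lambda$, for a fixed $\Lambda$. The heights within distance $r$ of $x_0$ are then bounded in terms of $\Lambda$ and $\eta$. By (8) they grow by at most $2r+2$ per step. No further grain reaches $x_0$ from upwind.

A bounded number of successive erosions therefore empties $x_0$ for good. By (1), this event has probability bounded below independently of $M$. So the expected number of steps spent waiting for $x_0$ while $\Phi\le\Lambda$ is at most a constant $C_{\eta,\Lambda}$.

The marker meets at most $cT+2$ sites. With (9), its expected total waiting time is at most
$$C_\eta T/\Lambda+C_{\eta,\Lambda}(cT+2).$$
Since $c\to0$ and $\Lambda$ is arbitrary, this expectation is $o(T)$.

Thus w.h.p. $z(t)\ge(t-3\eta T)/p$ for all $t\le T$. By (9), w.h.p. also $\Phi(t)\le T^2$ for all $t\le T$, so that $h_x(t)\le B(x-z(t))+2\beta^{-1}\log T$ for $x>z(t)$. Letting $\eta\to0$ slowly proves the lemma. ∎

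## IV. Results

### Formation, shape and speed

Call an interval of $\ell\ge M^{1/2-\varepsilon}$ sites starting at $a$ an *$\varepsilon$-ripple* if
$$\sum_{a\le x<a+\ell}|h_x-p(x-a)|\le\varepsilon p\ell^2.$$
On such an interval the bed is close to a right triangle that rises from the floor with slope $p$.

**Theorem 1.** Take any initial bed confined to $1\le x\le W$, with heights at most $pW$. Let $T/(pW)\to\infty$ and $T\le M^{1/2+o(1)}$, and fix $\varepsilon>0$. Then w.h.p.:

(i) The center of mass travels a distance $(1+o(1))T/p$ by time $T$, and so do all but $o(M)$ of the grains. The speed is therefore
$$v\sim\frac{4\beta S}{\log M}.\tag{10}$$

(ii) At all but $o(T)$ of the times $t<T$, all but $o(M)$ of the grains rest in $\varepsilon$-ripples.

Examples are a flat slab with any fixed ratio of depth to width, and a patch with independent heights uniform in $\{0,\dots,W\}$. In both cases one may take $T=W\log^2W$.

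*Proof.* Since $M\le pW^2$, we have $T=M^{1/2+o(1)}$. The total distance travelled by all grains is
$$F=\sum_{t\le T}\sum_xn_x(t).$$
Each grain starts at $x\le W=o(T/p)$. By Lemma 4 it ends at $x\ge(1-o(1))T/p$. Hence
$$F\ge(1-o(1))MT/p.\tag{11}$$

*Transport occurs along long stretches.* Take $\nu=\lfloor M/(Tp^2)\rfloor$. Call a stretch a *run* if it is maximal within $0\le t<T$. Distinct runs consist of distinct steps. Put
$$Q=\sum_{\text{runs }I}\ \sum_{x\in I}(x-a),$$
so that $\sum_I\ell^2\le4Q$.

By (F2), the load after the step at site $x$ of a run is at most $\nu+x-a$. After a step that belongs to no run it is below $2\nu$. At most $2T^2$ steps involve any sand, so
$$F\le Q+4\nu T^2=Q+o(MT/p).\tag{12}$$
With (11), this gives $Q\ge(1-o(1))MT/p$ and $F\le(1+o(1))Q$.

*Other packets disturb a typical run very little.* Let $E'(I)$ be the sum of $\Delta_x(t)$ over the box $I\times[t_a,t_b]$. We claim that
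$$\sum_I\big(\ell E(I)+E'(I)\big)=o(pQ).\tag{13}$$
Set $n=0$ at negative times. By (F2), for every integer $d\ge1$,
$$n_x(t)\le d+\frac1d\sum_{0\le k<d}n_{x-k}(t-k).$$
Consider a family $\mathcal R$ of runs with $d\le\ell<2d$, and a fixed shift $(i,j)$ with $t_a+j\le T$ for all of them. Apply this inequality at the points $(a+i,t_a+j)$. The resulting segments of $d$ steps are disjoint, since runs of the same packet start at least $d$ sites apart. Therefore
$$\sum_{I\in\mathcal R}n_{a+i}(t_a+j)\le d\,|\mathcal R|+F/d.\tag{14}$$

The quantity $\ell E(I)$ involves $r+1$ shifts, each with weight below $2d$. The box of $I$ is crossed by $2\ell-1$ packets, entering at $(a+i,t_a)$ or $(a,t_a+i)$ with $0\le i<\ell$. By (F3), $E'(I)$ is at most $2\ell^2$ plus the sum of their entry loads. This involves fewer than $4d$ shifts.

By (14), the runs with $d\le\ell<2d$ thus contribute at most $C(F+\sum\ell^2)$ to (13), the sum being over those runs. All lengths lie in $[\nu,T]$, which is covered by $O(\log(T/\nu))=o(p)$ dyadic classes. This proves (13).

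*The two bounds meet.* By (6), (13) and $q\sim p$,
$$\sum_I\sum_{x\in I}\big(p(x-a)-\hat h_x\big)_+=o(pQ).\tag{15}$$
Consequently
$$(1-o(1))MT\le(1-o(1))pQ\le\sum_I\sum_{x\in I}\hat h_x\le MT.\tag{16}$$
So $Q\sim MT/p$, and (11) and (12) give $F\sim MT/p$. Every grain travels at least $(1-o(1))T/p$, and the mean is $(1+o(1))T/p$. This proves (i).

For (ii), define
$$e(I)=\sum_{x\in I}|\hat h_x-p(x-a)|+\ell^2+E'(I).$$
Equations (13), (15) and (16) give $\sum_Ie(I)=o(MT)$. By (3), for every $t\in[t_a,t_b]$,
$$\sum_{x\in I}|h_x(t)-p(x-a)|\le e(I).$$
If $e(I)\le\varepsilon p\ell^2$, then $I$ is an $\varepsilon$-ripple at all these times. Each other run satisfies
$$\sum_{x\in I}\hat h_x\le p\ell^2/2+e(I)\le(1+1/\varepsilon)e(I),$$
so those runs contribute only $o(MT)$ to (16).

The sum of $h_x(t)$ over the pairs $(x,t)$ with $x$ in an $\varepsilon$-ripple at time $t<T$ is therefore $(1-o(1))MT$. Each time contributes at most $M$, and (ii) follows. ∎

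To leading order the stoss side takes up the whole ripple, so the asymmetry is as large as it can be. The slope and speed do not depend on $\beta_e$, and they depend on the window only through $S$. At fixed $S/R$, wider windows give flatter ripples, in line with the trend reported in Ref. [15].

The ripples have height $M^{1/2+o(1)}$, so (10) is an inverse *logarithmic* law in the height. Bagnold's inverse-height law assumes a crest flux independent of size [1,6]. Here the flux keeps growing all along the stoss side.

### Merging

Now let a ripple of base $\rho L$ sit partly on top of a second one, whose stoss side would reach the floor at $\alpha L<\rho L$ if prolonged upwind. The next theorem covers this situation, as well as trains of ripples lying between the two stoss lines.

**Theorem 2.** Fix $0<\alpha<\rho<1$. Suppose the initial bed is confined to $1\le x\le W$, with $\rho L\le W=O(L)$. Suppose that, up to uniform errors $o(H)$,
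$$h_x(0)=px\quad(1\le x\le\rho L),\qquad p(x-\alpha L)\le h_x(0)\le px\quad(\rho L<x\le W).$$
Fix any
$$\tau>\alpha\log\frac{1-\alpha}{\rho-\alpha},\tag{17}$$
and put $T=\lfloor\tau H\rfloor$. Then w.h.p. the bed at time $T$ is a single ripple of base $L$ and height $H$:
$$\sum_x\big|h_x(T)-(px-T)\mathbf 1_{\{0\le px-T\le H\}}\big|=o(M).$$

*Proof.* By Lemmas 3 and 4, w.h.p. all loads up to time $T$ are below $5L$ and
$$h_x(t)\le(px-t)_++o(H)\qquad\text{for }x=O(L).\tag{18}$$
Take $\nu=k=\lfloor Lp^{-1/3}\rfloor$ and $q'=q-p^{2/3}$.

For $w\in\{0,\alpha\}$ consider the descending line
$$g_x(t)=q'(x-wL)-t-\omega,$$
where $\omega=o(H)$ bounds the initial errors. Let $y_w(t)$ be the largest $y$ such that $h_x(t)\ge g_x(t)$ for all $x\le y$. Then $y_0(0)\ge\lfloor\rho L\rfloor$ and $y_\alpha(0)\ge W$. By (F1), $y_w$ is nondecreasing. Since there are only $M$ grains,
$$y_w(t)\le wL+t/p+(1+o(1))L.\tag{19}$$

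*Each front $y_w$ traps the incoming sand.* Call $t$ *regular* if $t\ge3k$ and $y_w(t)-y_w(t-3k)\le k$. By (19), these increments sum to $O(kL)$, so only $O(L)$ times are irregular.

Let $t$ be regular and $y=y_w(t)$. Suppose that at least $4k$ grains leave the site $y+k$ in step $t$. Their packet then has a stretch $[a,b]=[y-2k,y+k]$ ending at time $t$, with $E(I)\le CL$. Regularity gives $\hat h_x\ge g_a(t)$ for $a\le x<a+r$.

Apply (5) at the site $y+1$ with $\mu=\max\{g_a(t),0\}$, and then (F1). This yields
$$h_{y+1}(t)\ge g_a(t)+q(2k+1)-CL>g_{y+1}(t),$$
because $(q-q')k/L\to\infty$. That contradicts the definition of $y$.

The total number of grains that leave the moving site $y_w(t)+k$ before time $T$ is therefore at most $4kT+O(L^2)=o(M)$.

Let $m_w(t)$ be the number of grains beyond $y_w(t)+k$. We have shown that $m_w$ gains only $o(M)$ grains in total. Whenever $y_w+k$ reaches a new site, $m_w$ loses the grains on that site. In particular $m_\alpha(t)=o(M)$ throughout, since $m_\alpha(0)=0$.

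*The rear front catches the leading one.* Suppose that $y_0(t)+k\le y_\alpha(t)$ for all $t\le T$. A site $x$ reached by $y_0+k$ at time $t$ then holds at least $p(x-\alpha L)-t-o(H)$ grains.

Put $Y(s)=y_0(\lfloor sH\rfloor)/L$, and measure mass in units of $pL^2$. The mass at or behind $y_0+k$ is initially at least $Y(0)^2/2-o(1)$. By (18) it is at most $(Y(s)-s)^2/2+o(1)$ at time $sH$. The airborne grains in this region number $O(L^2)$ and are negligible. Adding up the sites reached, we get for $s\le\tau$
$$\frac{(Y(s)-s)^2}2\ge\frac{Y(0)^2}2+\int_{Y(0)}^{Y(s)}(\zeta-\alpha)\,d\zeta-\int_0^s\big(Y(s)-Y(s')\big)ds'-o(1).$$
With $\varphi(s)=Y(s)-s-\alpha$, this implies
$$\varphi(s)\ge\rho-\alpha-o(1)+\frac1\alpha\int_0^s\varphi(s')\,ds'.$$
Gronwall's inequality gives $\varphi(\tau)\ge(\rho-\alpha-o(1))e^{\tau/\alpha}$. But (19) gives $\varphi(\tau)\le1-\alpha+o(1)$, and together these contradict (17).

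So $y_0(t)+k>y_\alpha(t)$ at some time $t\le T$. At that time (18) gives $m_0\le m_\alpha+O(kH)=o(M)$. Hence $m_0(T)=o(M)$, and all but $o(M)$ grains rest on the sites $x\le y_0(T)$.

On those sites $h_x(T)=(px-T)_++o(H)$, by (18) and the definition of $y_0$. The total mass then forces $py_0(T)-T\sim H$. ∎

Once two large ripples overlap by a fixed fraction of their length, they therefore merge, whatever their fixed size ratio. The exchange of positions seen in the simulations of Ref. [15] does not occur from these configurations as $M\to\infty$.

### Saturation of the height

Finally we consider $h_{\max}(t)=\max_xh_x(t)$. No bare ground is required here.

**Theorem 3.** Let the lattice be $\mathbb Z$ or a ring of at least $L$ sites. The bound
$$h_{\max}(t)\le(1+o(1))\sqrt{\frac{M\log M}{2\beta S}}\tag{20}$$
holds w.h.p. in each of the following cases:

(i) simultaneously for all $t$ with $h_{\max}(0)\le t\le M^2$, if $h_{\max}(0)=O(H)$;

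(ii) at any given time $t\ge M^2$, from any initial state of bed and air, and hence in every stationary state on the ring.

By Theorem 2, the constant in case (i) cannot be lowered.

*Proof.* Put $\eta=1/\delta$, and use Lemma 1(a) with $\kappa=\delta$ and $\gamma=\beta\delta$. For large $M$ the conditional moment is at most $e^{\gamma\eta}$. So the sum of $\xi_x$ over $j$ consecutive steps exceeds $\delta+\eta j$ with probability at most $e^{-\beta\delta^2}$.

Only $O(M^3)$ sites can be reached by sand before time $M^2$, so w.h.p. no such excess occurs. We work on this event and on the event of Lemma 3.

*A bound on the slope.* Let $t_1$ be any time from which Lemma 3 applies. Write $h_1=h_{\max}(t_1)$, and let $\bar h$ be the maximum of $h_{\max}$ over $[t_1,M^2]$. Define
$$f_x(t)=\max_{t_1\le s\le t}\big[h_x(s)-(1-\eta)(t-s)\big].$$
The maximum is attained with $t-s\le2\bar h$. By (F1),
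$$h_x(t)\le f_x(t)\le h_x(t)+2\eta\bar h.\tag{21}$$

The level $b_x(t)=(Kf(t))_x+\theta(5L)+\delta+1$ drops by at most $1-\eta$ per step. By (4),
$$h_x(t+1)\le\max\{h_x(t),b_x(t)\}-1+\xi_x(t).$$
Given $s$, iterate this from the last time $s'<s$ with $h_x(s')\le b_x(s')$, or from $t_1$ if there is none. This bounds $h_x(s)$ by $b_x(s')-(1-\eta)(s-s')+\delta$ in the first case, and by $h_1-(1-\eta)(s-t_1)+\delta$ in the second. Therefore
$$f_x(t)\le\max\{A_t,\ (Kf(t))_x+U\},$$
where
$$A_t=\big(h_1-(1-\eta)(t-t_1)\big)_++\delta,\qquad U=\theta(5L)+2\delta+1\sim pS.$$
The function $\psi=(f(t)-A_t)_+$ thus satisfies $\psi\le K\psi+U$. Iterating $j$ times and averaging over $0\le j<J=\lfloor L/S\rfloor$ gives
$$\psi_x\le\frac1J\sum_{j<J}(K^j\psi)_x+\frac{JU}2.\tag{22}$$
The last term is $(1+o(1))H/2$.

*The mass constraint.* The first term in (22) averages $\psi$ over the first $J$ positions of the $K$-walk started at $x$. By the law of large numbers, all but $o(1)$ of the weight lies in $(x-L,x-\sqrt L]$. These sites hold at most $M$ grains, on the ring as well.

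We use the renewal theorem [19, Sec. 24]: if the steps of a walk generate $\mathbb Z$ and have mean $-S<0$, its expected number of visits to the site $i$ places left of its start tends to $1/S$ as $i\to\infty$. Each site of the interval therefore has weight at most $(1+o(1))/L$.

By (21), the first term in (22) is at most $(1+o(1))M/L+o(\bar h)$. Since $M/L=H/2$,
$$h_{\max}(t)\le A_t+(1+o(1))H+o(\bar h).$$
Maximizing over $t$ gives $\bar h\le(1+o(1))(h_1+H)$. It follows that, uniformly in $t_1$,
$$h_{\max}(t)\le(1+o(1))H+o(h_1)\qquad(t_1+h_1\le t\le M^2).\tag{23}$$

Taking $t_1=0$ proves (i). For (ii), the Markov property reduces the claim to $t=M^2$. Apply (23) with $t_1=M,2M,\dots,\lceil\log M\rceil M$. The height starts at most $M$, and each application multiplies its contribution by $o(1)$. This proves (20). ∎

## V. Conclusion

The local Metropolis rules of the BFS model suffice to turn a patch of sand into asymmetric travelling ripples, to make overlapping ripples merge, and to limit their height. For large $M$, the stoss slope, the speed and the maximal height are
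$$\frac{\log M}{4\beta S},\qquad\frac{4\beta S}{\log M},\qquad\sqrt{\frac{M\log M}{2\beta S}}.$$

These laws also qualify the picture suggested by simulations. The selected stoss slope is not a constant of the model, since it grows slowly with the amount of sand. The height limit is set by the sand supply and diverges with it. Speed decreases with size, but far more slowly than Bagnold's law predicts.

Theorems 1 and 2 need bare ground upwind. They apply on a ring that is long enough for the sand not to wrap around during the time considered, and they cover times up to $M^{1/2+o(1)}$. We have not proved ripple formation for a bed that covers the whole ring, as in the simulations of Ref. [15]. For such a bed we have only the height bound of Theorem 3. Whether the stationary state on a ring consists of a single ripple also remains open.
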